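\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lema}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\dtt}{\frac{dt}{\sqrt{t}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Riesz transforms and Hardy spaces]
{A short proof of the Riesz transform characterization of $H^1$ spaces\\
associated with Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL=-\Delta+V$ on $\R^d$, where $0\le V\in L^1_{loc}(\R^d)$.
Dziuba\'nski and Preisner showed, under two further conditions on $V$,
that for $f\in L^1(\R^d)$ the maximal function $\sup_{t>0}|e^{-t\cL}f|$ is
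integrable exactly when all the Riesz transforms $\partial_j\cL^{-1/2}f$ are.
We give a short proof, which reduces the statement to the classical case
$V=0$ by means of the perturbation formula and positivity. The two conditions
turn out to be unnecessary, and the constants depend only on $d$.
\end{abstract}

\maketitle

\section{Introduction.}

Let $d\ge1$, let $V\ge 0$ be locally integrable on $\R^d$, and let
$\cL=-\Delta+V$ be defined by its quadratic form. Write $T_t=e^{-t\cL}$ and
$P_t=e^{t\Delta}$. By the Feynman--Kac formula, the kernels of these
semigroups obey
\begin{equation}\label{kac}
0\le T_t(x,y)\le P_t(x-y)=(4\pi t)^{-d/2}e^{-|x-y|^2/4t}.
\end{equation}
We abbreviate $\|\cdot\|_{L^1(\R^d)}$ to $\|\cdot\|_1$, and give this norm
the value $\infty$ on distributions that are not integrable functions.
For $f\in L^1(\R^d)$ put
$$\cM_\cL f(x)=\sup_{t>0}|T_tf(x)|,\qquad
\|f\|_{H^1_\cL}=\|\cM_\cL f\|_1 .$$
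The Hardy space $H^1_\cL$ consists of those $f$ for which this quantity is
finite. The Riesz transforms are
\begin{equation}\label{riesz}
R_jf=\lim_{\e\to0}\int_\e^{1/\e}\partial_jT_tf\,\dtt,\qquad j=1,\dots,d,
\end{equation}
where both the derivative $\partial_j=\partial/\partial x_j$ and the limit
are taken in $\mathcal S'(\R^d)$. Formally,
$R_j=\sqrt\pi\,\partial_j\cL^{-1/2}$.

Dziuba\'nski and Preisner \cite{DP2} characterized $H^1_\cL$ by the operators
$R_j$ when $V$ satisfies two conditions relative to a suitable covering of
$\R^d$ by cubes. Condition (D) prescribes a rate of decay of
$\int T_t(x,y)\,dx$ at large times, and (K) is a local condition of Kato type.
We prove their theorem without using either of them.

\begin{teo}\label{main}
Let $0\le V\in L^1_{loc}(\R^d)$. For every $f\in L^1(\R^d)$ the limits
\eqref{riesz} exist, and
\begin{equation}\label{eqmain}
C^{-1}\|f\|_{H^1_\cL}\le\|f\|_1+\sum_{j=1}^d\|R_jf\|_1\le C\|f\|_{H^1_\cL},
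\end{equation}
where $C$ depends only on $d$. In particular, $f\in H^1_\cL$ if and only if
$R_1f,\dots,R_df\in L^1(\R^d)$.
\end{teo}

The only result on Hardy spaces that we need is the case $V=0$. Denote the
corresponding operators by $\cM_0$ and $R_j^0$. For $g\in L^1(\R^d)$ the limit
defining $R^0_jg$ exists, because the Fourier transforms of the truncated
integrals converge boundedly to $i\sqrt\pi\,\xi_j|\xi|^{-1}\widehat g(\xi)$.
The classical theorem of Fefferman and Stein (\cite{FS}, see also
\cite[Chapter III]{St}) says that
\begin{equation}\label{FS}
\|\cM_0g\|_1\sim\|g\|_1+\sum_{j=1}^d\|R_j^0g\|_1
\qquad\text{for all } g\in L^1(\R^d).
\end{equation}
Throughout, $C$ and the constants implicit in $\sim$ depend only on $d$, and
the two sides of $\sim$ are finite or infinite together.

\begin{remark}
We compare $T_tf$ with $P_tSf$, where
\begin{equation}\label{S}
Sf=f-\int_0^\infty P_sVT_sf\,ds ,
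\end{equation}
and show that the difference contributes at most $C\|f\|_1$ both to the
maximal function and to the Riesz transforms. The proof in \cite{DP2} uses
the atomic decomposition of \cite{DZ2}, the local Hardy spaces of \cite{Gold},
weighted estimates for $\nabla_xT_t(x,y)$, and commutators with a partition of
unity. None of these is needed here.
\end{remark}

\noindent{\bf Examples.} Theorem \ref{main} contains the following cases,
which were obtained by several different arguments.

$\bullet$ Potentials satisfying a reverse H\"older inequality with exponent
$q>d/2$, $d\ge3$, treated in \cite{DZ1}.

$\bullet$ Potentials satisfying (D) and (K), treated in \cite{DP2}. They
include $\gamma|x|^{-2}$ for $\gamma>0$, $d\ge3$, and, by \cite{CZ}, all
nonzero potentials $0\le V\in L^1_{loc}(\R)$.

$\bullet$ Compactly supported potentials in $L^p$, $p>d/2$, and more generally
potentials with $\Delta^{-1}V\in L^\infty$, $d\ge3$, treated in
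\cite{DP1,DP3,DZ4}.

\medskip

The closest earlier argument is that of Dziuba\'nski and Preisner \cite{DP3},
which develops \cite{DZ3} and \cite{DP1}. There $T_t$ is compared with
$P_t(I-V\cL^{-1})$, under integrability assumptions on $V$, and \eqref{FS} is
then applied. We take this plan from them and add two ingredients. The first
is the factor $P_s$ in \eqref{S}, which makes the kernel estimates scale
invariant. The second is a Harnack-type inequality for $P_t-T_t$
(Lemma \ref{harnack}), which removes the need for any local condition on $V$.

For arbitrary $V\ge0$, the second inequality in \eqref{eqmain} is known from
the atomic theory of Hofmann, Lu, Mitrea, Mitrea and Yan
\cite[Chapter 8]{HLMMY}. Also for arbitrary $V\ge0$, and $d\ge3$,
Dziuba\'nski \cite{Dz} used Lemma \ref{pert} below to bound
$(-\Delta)^{1/2}\cL^{-1/2}$ on $L^1$, and so reduced $L^p$ estimates for $R_j$
to the classical ones. Characterizations of the type proved in \cite{DP2} have
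been obtained for other operators in \cite{KP} and \cite{He}. We have not
found the first inequality in \eqref{eqmain} for arbitrary $V\ge0$ in the
literature.

\section{Auxiliary estimates}

Set $D_t=P_t-T_t$. By \eqref{kac}, the operators $D_t$ preserve positivity.

\begin{lema}\label{pert}
For $f\in L^1(\R^d)$ and $t>0$,
\begin{equation}\label{duhamel}
D_tf=\int_0^tP_{t-s}VT_sf\,ds,
\end{equation}
\begin{equation}\label{mass}
\int_0^\infty\|VT_sf\|_1\,ds\le\|f\|_1 .
\end{equation}
\end{lema}

This is the standard perturbation formula and its integrated form (see, e.g.,
\cite{Dz} and \cite[Lemma 3.10]{DZ2}). A proof is included in Section 4.

The lemma shows that $T_tf\to f$ in $L^1$ as $t\to0$. Hence $t\mapsto T_tf$ is
continuous in $L^1$. As each $T_\eta$ has a bounded kernel,
$T_tf(x)=T_\eta T_{t-\eta}f(x)$ is continuous in $t>0$. We may therefore take
all suprema in $t$ over the rationals, so that inequalities holding almost
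everywhere for each $t$ pass to the supremum.

For operators on $L^1$ we write $A\le B$ if $B-A$ preserves positivity. The
formula for the heat kernel gives
\begin{equation}\label{gauss}
P_a(x)\le(b/a)^{d/2}P_b(x)\qquad\text{for } 0<a\le b.
\end{equation}
The next lemma says that $D_t$ inherits this property.

\begin{lema}\label{harnack}
If $0<r\le R\le3r$, then $D_r\le2\cdot5^{d/2}D_R$.
\end{lema}

\begin{proof}
For $a,b>0$ the semigroup property yields
$$D_{a+b}=P_aD_b+D_aT_b=D_bP_a+T_bD_a .$$
All four products preserve positivity, so $P_aD_b\le D_{a+b}$ and
$D_bP_a\le D_{a+b}$. Let $h=r/2$. Since $h\le R-h\le5h$, \eqref{kac} and
\eqref{gauss} give $T_h\le P_h\le5^{d/2}P_{R-h}$. Thus
$$D_r=P_hD_h+D_hT_h\le5^{d/2}\big(P_{R-h}D_h+D_hP_{R-h}\big)
\le2\cdot5^{d/2}D_R .\qedhere$$
\end{proof}

For $f\in L^1(\R^d)$ let
$$N_tf=\int_{t/2}^tP_{t-s}VT_sf\,ds .$$

\begin{coro}\label{near}
We have $\big\|\sup_{t>0}|N_tf|\big\|_1\le C\|f\|_1$.
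\end{coro}

\begin{proof}
Since $|N_tf|\le N_t|f|$, we may assume that $f\ge0$. Let $a>0$ and
$2a\le t\le4a$. Applying \eqref{duhamel} to $T_af$, and then Lemma
\ref{harnack} with $r=t-a$ and $R=3a$, we get
$$N_tf\le\int_a^tP_{t-s}VT_sf\,ds=D_{t-a}T_af\le C\,D_{3a}T_af .$$
The right-hand side does not depend on $t$, and by \eqref{duhamel} its
integral over $\R^d$ is $C\int_a^{4a}\|VT_sf\|_1\,ds$. Summing over $a=2^k$,
$k\in\mathbb Z$, and using \eqref{mass}, we obtain
$$\Big\|\sup_{t>0}N_tf\Big\|_1
\le C\sum_{k\in\mathbb Z}\int_{2^k}^{2^{k+2}}\|VT_sf\|_1\,ds
\le2C\|f\|_1 .\qedhere$$
\end{proof}

The last lemma involves only the Gaussian kernel. For $s,t>0$ put
$$K_{t,s}=P_{t+s}-\one_{\{t>s\}}P_{t-s},\qquad
\widetilde K_{t,s}=P_{t+s}-\one_{\{t>2s\}}P_{t-s}.$$

\begin{lema}\label{kernel}
For every $s>0$ and $j=1,\dots,d$,
$$\Big\|\sup_{t>0}|\widetilde K_{t,s}|\Big\|_1\le C,\qquad
\int_0^\infty\|\partial_jK_{t,s}\|_1\,\dtt\le C .$$
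\end{lema}

\begin{proof}
Both kernels satisfy $K_{t,s}(x)=s^{-d/2}K_{t/s,1}(x/\sqrt s)$. Hence neither
quantity depends on $s$, and we take $s=1$. Recall that
$$\|\partial_jP_r\|_1\le Cr^{-1/2},\quad
\|\partial_j\partial_rP_r\|_1\le Cr^{-3/2},\quad
|\partial_rP_r(x)|\le C(r+|x|^2)^{-d/2-1}.$$
If $t\le2$, then by \eqref{gauss} and the first of these bounds,
$$0\le\widetilde K_{t,1}=P_{t+1}\le3^{d/2}P_3,\qquad
\|\partial_jK_{t,1}\|_1\le C+C\one_{\{t>1\}}(t-1)^{-1/2}.$$
If $t>2$, then
$\widetilde K_{t,1}=K_{t,1}=\int_{t-1}^{t+1}\partial_rP_r\,dr$, and the other
two bounds give
$$|\widetilde K_{t,1}(x)|\le C(1+|x|^2)^{-d/2-1},\qquad
\|\partial_jK_{t,1}\|_1\le C(t-1)^{-3/2}.$$
The majorants of $|\widetilde K_{t,1}|$ are integrable on $\R^d$ and
independent of $t$. Those of $\|\partial_jK_{t,1}\|_1$ are integrable against
$dt/\sqrt t$ over $(0,2]$ and $(2,\infty)$ respectively.
\end{proof}

\section{Proof of Theorem \ref{main}}

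Fix $f\in L^1(\R^d)$. By \eqref{mass}, the integral in \eqref{S} converges
absolutely in $L^1$, and $\|Sf\|_1\le2\|f\|_1$. Put $E_t=T_tf-P_tSf$.
From \eqref{duhamel} we get
\begin{equation}\label{E}
E_t=\int_0^\infty K_{t,s}*(VT_sf)\,ds
=\int_0^\infty\widetilde K_{t,s}*(VT_sf)\,ds-N_tf .
\end{equation}

The second expression in \eqref{E}, Lemma \ref{kernel}, Corollary \ref{near}
and \eqref{mass} give
\begin{equation}\label{max}
\Big\|\sup_{t>0}|E_t|\Big\|_1
\le\int_0^\infty\Big\|\sup_{t>0}|\widetilde K_{t,s}|\Big\|_1\|VT_sf\|_1\,ds
+C\|f\|_1\le C\|f\|_1 .
\end{equation}

By Lemma \ref{kernel}, \eqref{mass} and Tonelli's theorem,
$$\int_0^\infty\!\!\int_0^\infty
\|\partial_jK_{t,s}\|_1\,\|VT_sf\|_1\,ds\,\dtt\le C\|f\|_1 .$$
So for almost every $t$ the first expression in \eqref{E} may be
differentiated under the integral sign, and the distribution $\partial_jE_t$
is an integrable function. Moreover,
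$G_j=\int_0^\infty\partial_jE_t\,t^{-1/2}dt$ converges absolutely in $L^1$.
Since $T_tf=P_tSf+E_t$, the limit \eqref{riesz} exists and
\begin{equation}\label{R}
R_jf=R_j^0Sf+G_j,\qquad\|G_j\|_1\le C\|f\|_1 .
\end{equation}

Now use in turn \eqref{max}, the classical equivalence \eqref{FS} for $g=Sf$
together with $\|Sf\|_1\le2\|f\|_1$, and \eqref{R}:
\begin{align*}
\|f\|_1+\|\cM_\cL f\|_1&\sim\|f\|_1+\|\cM_0Sf\|_1\\
&\sim\|f\|_1+\sum_{j=1}^d\|R_j^0Sf\|_1
\sim\|f\|_1+\sum_{j=1}^d\|R_jf\|_1 .
\end{align*}
Finally, $\|f\|_1\le\|\cM_\cL f\|_1$, because $T_tf\to f$ in $L^1$ as
$t\to0$. This proves \eqref{eqmain}.\qed

\section{Proof of Lemma \ref{pert}}

By linearity and the inequality $|T_sf|\le T_s|f|$, it is enough to consider
$f\ge0$. Let $B_u$ be Brownian motion with transition density $P_u(x-y)$, and
let $A_t=\int_0^tV(B_u)\,du$. The Feynman--Kac formula \cite[Section 6]{Si}
reads
$$T_tf(x)=\mathbb E_x\big[e^{-A_t}f(B_t)\big].$$
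For $V_n=V\one_{\{|x|\le n\}}$ we have
$$\int_{\R^d}\mathbb E_x\int_0^tV_n(B_u)\,du\,dx=t\|V_n\|_1<\infty .$$
Brownian paths are bounded on $[0,t]$, so for almost every $x$ we have
$A_t<\infty$ almost surely. Along such a path $u\mapsto e^{-(A_t-A_u)}$ is
absolutely continuous on $[0,t]$, whence
$$1-e^{-A_t}=\int_0^tV(B_u)\,e^{-(A_t-A_u)}\,du .$$
Multiply by $f(B_t)$ and take expectations. Tonelli's theorem and the Markov
property at time $u$ give
$$D_tf(x)=\int_0^t\mathbb E_x\big[V(B_u)\,T_{t-u}f(B_u)\big]\,du
=\int_0^tP_uVT_{t-u}f(x)\,du,$$
which is \eqref{duhamel}. Integration in $x$ yields
$\int_0^t\|VT_sf\|_1\,ds=\|f\|_1-\|T_tf\|_1$, and \eqref{mass} follows on
letting $t\to\infty$.\qed

\end{document}
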